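\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand\pa{\partial}
\newcommand\dbar{\bar{\partial}}
\newcommand\spnc{\operatorname{Spin}_{\mathbb C}}
\newcommand{\Spn}{S\mspace{-10mu}/ }
\newcommand\Id{\operatorname{Id}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\Tr{\operatorname{tr}}
\newcommand\eo{\mathrm{eo}}
\newcommand\ooee{\mathrm{oe}}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\rst{\upharpoonright}
\newcommand\bc{\boldsymbol c}
\newcommand\sd{\mathfrak d}
\newcommand\ho{\mathfrak H}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\Sch{\mathscr S}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
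\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Subelliptic $\spnc$ Dirac operators:\\
A short proof of graded ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $\spnc$-manifold with strictly pseudoconvex or strictly
pseudoconcave boundary. Epstein proved that the operator comparing the Calderon
projector with a modified $\dbar$-Neumann projector is graded elliptic in the
extended Heisenberg calculus. We give a short proof, which uses no term in the
symbol of the Calderon projector except the principal one. After lowering the
order on the range of the Szeg\H o projector by one, the comparison operator
becomes elliptic in the ordinary, ungraded sense. A single argument covers both
convexities, both chiralities and all generalized Szeg\H o projectors. It also
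shows that one block of the parametrix, previously bounded by order one, is the
identity. The subelliptic estimates, the Fredholm property and the description
of the adjoints are deduced.
\end{abstract}

\section*{Introduction}
Let $X$ be a compact $\spnc$-manifold of dimension $2n\geq 4,$ with boundary
$Y$ and spinor bundle $\Spn,$ and let $E\to X$ be a Hermitian vector bundle. We
suppose that near $Y$ the $\spnc$-structure comes from an almost complex
structure $J,$ for which the metric is Hermitian. Then
$\Spn=\oplus_q\Lambda^{0,q}$ near $Y,$ and we normalize the twisted Dirac
operator $\eth$ to have the principal symbol of $\dbar+\dbar^*.$ Its chiral
parts are denoted by $\eth^{\eo}.$ We suppose that $J$ induces a CR-structure on
$Y,$ making $X$ strictly pseudoconvex or strictly pseudoconcave. This includes
the setting of~\cite{Epstein2}. The K\"ahler condition and the holomorphic
structure on $E,$ which are assumed there, are not needed.

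In~\cite{Epstein1,Epstein2} Epstein modified the $\dbar$-Neumann condition,
using a generalized (conjugate) Szeg\H o projector $\cS,$ to obtain a boundary
projector $\cR$ for $\eth^{\eo}.$ With $\cP$ the Calderon projector, the boundary
value problem is governed by the comparison operator
\begin{equation}
\cT=\cR\cP+(\Id-\cR)(\Id-\cP).
\label{eq:T}
\end{equation}
As in the work of Greiner and Stein~\cite{GreinerStein} and of Beals and
Stanton~\cite{BealsStanton} on the $\dbar$-Neumann problem, classical ellipticity
fails along one contact ray. The main theorem of~\cite{Epstein2}, Theorem~1
there, states that $\cT$ is graded elliptic in the extended Heisenberg calculus.
With a suitable ordering of the blocks, $\cT$ and its parametrix have Heisenberg
orders at most
\begin{equation}
\begin{pmatrix}0&-1\\-1&-2\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\label{eq:old}
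\end{equation}

The proof in~\cite{Epstein2} has two long parts. The first finds the block of
order $-2,$ which involves the subprincipal symbol of $\cP.$ This is done by
expanding the fundamental solution in K\"ahler coordinates, changing variables,
and evaluating contour integrals. The second inverts the graded model operators
case by case, first for the classical Szeg\H o projectors and then for the
generalized ones. In~\cite{Epstein3} this method is carried over to almost
complex manifolds. In~\cite{Epstein4} Epstein observes that only the principal
symbol of $\cP$ is really an input, and uses this to pass from the pseudoconvex
to the pseudoconcave case; the construction itself is quoted from the earlier
papers. We know of no other proof.

Here both parts are avoided. Let $\cT_0$ be the comparison operator for the
\emph{unmodified} $\dbar$-Neumann condition. In every case
$$\cT=(\Id-2\cS)(\cT_0-\cS),$$
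and the first factor is an involution. The operator $\cT_0$ is classical and has
Heisenberg order $-1$ along the degenerate ray, whereas $\cS$ has order $0.$ To
balance these orders we compose with $\Id-\cS-\cS_{-1},$ where $\cS_{-1}$ has
order $-1$ and the same model operator as $\cS.$ The product has Heisenberg order
$-1,$ so terms of order $-2$ do not appear in its symbol. Its model operator is
invertible because two Gaussians are never orthogonal. The orders of the blocks
of the parametrix are then read off from $\cP^2=\cP.$ We find that the $(2,2)$
block is the identity, modulo a smoothing operator, which improves
on~\eqref{eq:old}.

Several ingredients are not new. The square of the model Dirac operator is a
standard computation, see~\cite{Epstein2} or~\cite{GvE2}. The non-orthogonality
of vacuum states is used in~\cite{EpsteinMelrose1,Epstein2}. The algebra of a
pair of projections goes back to Kato~\cite{Kato}, see also~\cite{ASS}. Treating
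the vacuum component separately from its complement is familiar from Grushin
problems and from Boutet de Monvel's Hermite operators~\cite{BdM}. What we add is
the reduction to an ungraded problem, and the identities that determine the
block orders.

We take for granted the general properties of the extended Heisenberg calculus
and of the Calderon projector; they are stated where they are needed. No lemma
of~\cite{Epstein2} is used. The first three sections recall the calculus and
compute the principal symbols. Epstein's theorem is proved in
Sections~\ref{s:par} and~\ref{s:model}. The last two sections derive Theorems
2, 3 and 4 of~\cite{Epstein2} from it.

\section{The extended Heisenberg calculus}\label{s:calc}
The calculus is constructed in~\cite{EpsteinMelrose2}. For summaries
see~\cite[Section 1]{Epstein2} and~\cite{vanErp,GvE1}.

\subsection{Symbols and model operators}
Let $\theta$ be a contact form on $Y,$ with kernel $H,$ and let $N$ be a vector
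field with $\theta(N)=-1.$ We write covectors as $\xi=\tau\theta+\zeta,$ with
$\zeta(N)=0,$ and regard $\zeta$ as an element of $H^*.$ Let $\Sigma$ be the
contact ray $\{\zeta=0,\,\tau>0\}.$ The symbol classes and principal symbols
below do not depend on the choice of $N.$

Compactify the fibers of $T^*Y$ radially, and then blow up the endpoints of
$\pm\Sigma$ parabolically. The result has a classical face and two Heisenberg
faces, lying over $\Sigma$ and $-\Sigma.$ Call their defining functions $r_c,r$
and $r'.$ Near the face over $\Sigma$ we can take $r=\varrho/\tau$ and
$r_c=\tau/\varrho^2,$ where $\varrho=(\tau^2+|\zeta|^4)^{1/4}.$ The function
$\zeta/\varrho$ is smooth there, and
\begin{equation}
\frac1\tau=r_c\,r^2,\qquad \frac{\zeta}{\tau}=r\,\frac{\zeta}{\varrho}.
\label{eq:blow}
\end{equation}
On the classical face $r=|\zeta|/\tau.$ We let $\Psi^{k,l,m}$ denote the
operators with symbols in $r_c^{-k}r^{-l}r'^{-m}\CI.$ By \emph{Heisenberg order}
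we always mean the middle index $l.$ We write $A\equiv B$ if $A-B$ is smoothing.

The leading Taylor coefficient at each face defines a principal symbol. Over
$\Sigma$ it is represented by a function of $(\tau,\zeta),$ homogeneous of degree
$l$ when $\tau$ has weight two and $\zeta$ has weight one. Its restriction to
$\tau=1$ is a function on the symplectic space $H_y^*,$ for each $y\in Y.$ The
Weyl quantization of this function is the \emph{model operator} at $y.$ It acts
on the space $\Sch$ of Schwartz functions on $\mathbb R^{n-1}$ with values in the
fiber of the relevant bundle. The face over $-\Sigma$ is treated likewise.

We use the following properties of the calculus.
\begin{enumerate}
\item[(C1)] Classical operators of order $k$ belong to $\Psi^{k,2k,2k},$ and
Heisenberg operators of order $k$ belong to $\Psi^{k,k,k}.$ An order drops by one
exactly when the corresponding principal symbol vanishes.
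\item[(C2)] Under composition the orders add, the classical principal symbols
multiply, and the model operators compose.
\item[(C3)] Suppose that $B\in\Psi^{k,l,m}$ has symbol $b,$ that
$r_c^kr^lr'^mb$ is invertible at every point of the closed classical face, and
that all model operators at both Heisenberg faces are bijections of $\Sch.$ Then
$B$ is called \emph{elliptic}, and it has a two-sided parametrix in
$\Psi^{-k,-l,-m}.$
\item[(C4)] For every $s,$ operators in $\Psi^{0,0,0}$ are bounded on $H^s(Y),$
and operators in $\Psi^{0,1,0}$ are bounded from $H^s(Y)$ to $H^{s-\frac12}(Y).$
\end{enumerate}
Property (C3) is the usual parametrix construction, combined with the fact that
the isotropic algebra contains the inverses of its invertible elliptic
elements~\cite[Section 25]{Shubin}. Property (C4) holds because the symbols lie
in $S^0_{\frac12,\frac12}$ and $S^{\frac12}_{\frac12,\frac12},$ respectively.

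A section $V$ of $H\otimes\mathbb C$ is a Heisenberg operator of order one, with
symbol $i\zeta(V).$ Its model operator $\widehat V$ over $\Sigma$ satisfies
\begin{equation}
\widehat V^*=-\widehat{\overline V},\qquad
[\widehat V,\widehat V']=i\theta([V,V']).
\label{eq:ccr}
\end{equation}
The second formula follows from (C2), since the part of $i\xi([V,V'])$ of weight
two is $i\tau\theta([V,V']).$ It fixes the sign convention in the quantization.

\subsection{Lifting classical symbols}
\begin{lemma}\label{lem:lift}
Let $B$ be a classical operator of order zero, with principal symbol $b_0.$ Its
model operator over $-\Sigma$ is the matrix $b_0(-\theta).$ If $b_0$ vanishes to
order $k\in\{1,2\}$ along $\Sigma,$ then $B\in\Psi^{0,-k,0}.$ If
$b_0=\ell(\zeta)/\tau+O(|\zeta|^2/\tau^2)$ near $\Sigma,$ with $\ell$ linear, then
the model operator of $B$ over $\Sigma,$ in order $-1,$ is the Weyl quantization
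of $\ell.$
\end{lemma}
\begin{proof}
Near the endpoint of $\Sigma$ a local full symbol of $B$ is a smooth function of
$y,$ $\zeta/\tau$ and $1/\tau,$ equal to $b_0$ where $1/\tau=0.$
By~\eqref{eq:blow}, $\zeta/\tau$ is divisible by $r$ and $1/\tau$ is divisible by
$r^2.$ Now apply Taylor's formula. The same argument applies at $-\Sigma.$
\end{proof}

\section{The symbol of the Calderon projector}
Let $t\geq 0$ be the distance to $Y$ and $\nu=\pa_t$ the inward unit normal. We
take
$$N=J\nu,\qquad H=TY\cap JTY,\qquad \theta=dt\circ J\rst_{TY}.$$
Then $\theta(N)=-1$ and $|\xi|^2=\tau^2+|\zeta|^2.$ The Levi form
\begin{equation}
i\theta([Z,\overline{Z'}])=-2\,\pa\dbar t\,(Z,\overline{Z'}),\qquad
Z,Z'\in T^{1,0}Y,
\label{eq:levi}
\end{equation}
is positive definite if $X$ is pseudoconvex and negative definite if $X$ is
pseudoconcave. In the terminology of~\cite{Epstein2}, $\Sigma$ is the positive
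contact direction in the first case and the negative one in the second.

Set $Z_0=(\nu-iN)/\sqrt2,$ and let $Z_1,\dots,Z_{n-1}$ be a local unitary frame
for $T^{1,0}Y.$ Let $\bar\omega_j$ be the $(0,1)$-forms dual to the $\bar Z_j,$
let $\epsilon_j=\bar\omega_j\wedge,$ and let $e_j=\epsilon_j^*.$ These operators
anticommute, except that $\epsilon_je_j+e_j\epsilon_j=\Id.$ A section of
$\Spn\otimes E\rst_Y$ decomposes as
$$\sigma=\sigma^t+\bar\omega_0\wedge\sigma^n,\qquad
\sigma^t,\sigma^n\in\oplus_q\Lambda_b^{0,q}\otimes E,$$
where $\Lambda_b^{0,q}$ is generated by $\bar\omega_1,\dots,\bar\omega_{n-1}.$ We
call $q$ the \emph{tangential degree}. The projections onto the two summands are
$\Pi^t=e_0\epsilon_0$ and $\Pi^n=\epsilon_0e_0.$ Put
$$\Gamma=\Pi^t-\Pi^n,\qquad \beta=\epsilon_0+e_0,\qquad \bc=\epsilon_0-e_0.$$
Then $\beta^2=\Id$ and $\bc^{-1}=\Gamma\beta.$ Up to terms of order zero, along
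$Y$ we have
\begin{equation}
\sqrt2\,\eth=\sqrt2\sum_{j=0}^{n-1}(\epsilon_j\bar Z_j-e_jZ_j)
=\bc\left[\pa_t+\Gamma(iN+\sqrt2\,\beta\,\eth_b)\right],
\label{eq:dirac}
\end{equation}
where $\eth_b=\sum_{j\geq1}(\epsilon_j\bar Z_j-e_jZ_j).$ The symbol of $iN$ is
$\tau.$ Let $\sd(\zeta)$ be the symbol of $\sqrt2\,\beta\,\eth_b.$ The symbol of
$\eth_b$ is self adjoint, has square $\frac12|\zeta|^2,$ commutes with $\Gamma$
and anticommutes with $\beta.$ Since $\beta$ anticommutes with $\Gamma,$ it
follows that
\begin{equation}
\sd^*=-\sd,\qquad \sd^2=-|\zeta|^2,\qquad \Gamma\sd=-\sd\Gamma.
\label{eq:d}
\end{equation}

The Calderon projector $\cP$ is a classical operator of order zero, which
preserves chirality and satisfies $\cP^2=\cP.$ For an elliptic operator which is
an invertible multiple of $\pa_t+B$ along $Y,$ its principal symbol at $\xi$ is
the spectral projection of $\sigma_1(B)(\xi)$ for the right half plane,
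see~\cite{Seeley}, \cite[Section 20.1]{Hormander} or~\cite[Chapter 12]{BBW}. In
our case $\sigma_1(B)=\Gamma(\tau+\sd),$ whose square is $|\xi|^2$
by~\eqref{eq:d}. Therefore
\begin{equation}
\sigma_0(\cP)=\frac12\left[\Id+\frac{\Gamma(\tau+\sd(\zeta))}{|\xi|}\right].
\label{eq:P}
\end{equation}
No further symbolic information about $\cP$ is needed.

\section{The subelliptic boundary conditions}
Let $q_0=0$ if $X$ is pseudoconvex and $q_0=n-1$ if $X$ is pseudoconcave. Let
$\cS$ be a generalized Szeg\H o projector in the first case, and a generalized
conjugate Szeg\H o projector in the second. This means that $\cS$ is a Heisenberg
operator of order zero on $\Lambda_b^{0,q_0}\otimes E,$ with $\cS^2=\cS=\cS^*,$
whose principal symbol vanishes for $\tau\leq0$ and whose model operator over
$\Sigma$ is $\pi_0'\otimes\Id.$ Here $\pi_0'$ is the orthogonal projection onto
the vacuum state of the harmonic oscillator defined by some compatible almost
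complex structure on $H.$ The Weyl symbol of $\pi_0'$ is a positive Gaussian, so
the classical principal symbol of $\cS$ vanishes. By (C1),
$$\cS\in\Psi^{-1,0,-1}.$$

We extend $\cS$ by zero to the other tangential degrees and let it act on both
$\sigma^t$ and $\sigma^n.$ It then commutes with $\Gamma$ and $\bc,$ and we write
$\pi'$ for its model operator. The boundary conditions of~\cite{Epstein2} are
$\cS\sigma^t=0$ and $(\Id-\cS)\sigma^n=0,$ in all cases. The corresponding self
adjoint projector is
\begin{equation}
\cR=\Pi^n+\Gamma\cS.
\label{eq:R}
\end{equation}
Its restrictions to the even and odd spinors are the projectors called
$\cR^{\prime\eo}_{\pm}$ in~\cite{Epstein2}.

The unmodified $\dbar$-Neumann condition is defined by $\Pi^n,$ and has the
comparison operator
$$\cT_0=\Pi^n\cP+\Pi^t(\Id-\cP)=\Pi^t-\Gamma\cP.$$
Substituting~\eqref{eq:R} into $\cT=\Id-\cR+(2\cR-\Id)\cP,$ and using
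$\Gamma=2\Pi^t-\Id,$ gives
\begin{equation}
\cT=(\Id-2\cS)\cT_0+\cS=(\Id-2\cS)(\cT_0-\cS).
\label{eq:factor}
\end{equation}

From now on we restrict to one chirality, $W=\Spn^{\eo}\otimes E\rst_Y.$ We split
$W=W_1\oplus W_2,$ where $W_1$ is the sum of the tangential degrees congruent to
$q_0$ modulo two. These subbundles are the tangential and normal parts of $W,$ in
some order. The operator $\cS$ acts within $W_1,$ and $\sd$ is off diagonal.
In~\cite{Epstein2} the even tangential degrees are listed first. This agrees with
our ordering unless $X$ is pseudoconcave and $n$ is even, when it is the reverse.

\begin{proposition}\label{prop:T0}
The operator $\cT_0$ belongs to $\Psi^{0,-1,0},$ and its diagonal blocks belong
to $\Psi^{0,-2,0}.$ It satisfies the conditions in {\rm(C3)}, for the order
$(0,-1,0),$ on the closed classical face and over $-\Sigma.$ Its model operator
over $\Sigma$ is the Weyl quantization, $\cD,$ of $-\frac12\sd(\zeta).$
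\end{proposition}
\begin{proof}
By~\eqref{eq:P} and~\eqref{eq:d},
$$\sigma_0(\cT_0)=\frac{|\xi|-\tau-\sd(\zeta)}{2|\xi|},\qquad
\sigma_0(\cT_0)^*\sigma_0(\cT_0)=\frac{|\xi|-\tau}{2|\xi|}\Id.$$
The function $(|\xi|-\tau)/2|\xi|$ is positive off $\Sigma,$ and equals
$|\zeta|^2/4\tau^2+O(|\zeta|^4/\tau^4)$ near $\Sigma.$ Hence
$r^{-1}\sigma_0(\cT_0)$ is invertible on the classical face, including its
corners. Moreover $\sigma_0(\cT_0)(-\theta)=\Id.$ The assertions now follow from
Lemma~\ref{lem:lift}.
\end{proof}

\section{The parametrix for $\cT$}\label{s:par}
By~\eqref{eq:factor} and Proposition~\ref{prop:T0}, $\cT$ is classically elliptic
away from $\Sigma,$ and its blocks satisfy $\cT_{jk}\in\Psi^{0,2-j-k,0}.$ As
in~\cite{Epstein2}, \emph{graded ellipticity} means that, in addition, the matrix
formed by the model operators of the $\cT_{jk},$ each taken in order $2-j-k,$ is
invertible, and that $\cT$ has a two-sided parametrix in the calculus. We can now
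state Epstein's theorem, with the improved orders.

\begin{theorem}\label{thm1}
Let $X$ be strictly pseudoconvex (pseudoconcave), let $E\to X$ be a Hermitian
vector bundle, and let $\cS$ be a generalized (conjugate) Szeg\H o projector. For
either chirality, $\cT$ is a graded elliptic element of the extended Heisenberg
calculus. It has a two-sided parametrix $\cU\in\Psi^{0,1,0},$ whose blocks have
Heisenberg orders at most
$$\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Moreover $\cU_{22}\equiv\Id.$
\end{theorem}

\begin{proof}
Choose a Heisenberg operator $\cS_{-1}$ of order $-1,$ whose principal symbol is
$\tau^{-1/2}$ times that of $\cS.$ Then $\cS_{-1}\in\Psi^{-1,-1,-1},$ and its
model operator over $\Sigma$ is $\pi'.$ Set
$$\cA=\cT_0-\cS,\qquad \cM=\Id-\cS-\cS_{-1}\in\Psi^{0,0,0}.$$
Because $\cS(\Id-\cS)=0,$ the terms of Heisenberg order zero cancel in both
products:
\begin{equation}
\begin{split}
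\cA\cM&=\cT_0(\Id-\cS)+\cS\cS_{-1}-\cT_0\cS_{-1},\\
\cM\cA&=(\Id-\cS)\cT_0+\cS_{-1}\cS-\cS_{-1}\cT_0.
\end{split}
\label{eq:AM}
\end{equation}
By (C2), each product differs from $\cT_0$ by an element of $\Psi^{-1,-1,-1}.$
Thus both lie in $\Psi^{0,-1,0},$ and have the same symbols as $\cT_0$ on the
classical face and over $-\Sigma.$ The last terms in~\eqref{eq:AM} have
Heisenberg order $-2,$ so the model operators over $\Sigma$ are
\begin{equation}
\cD(\Id-\pi')+\pi'\quad\text{and}\quad(\Id-\pi')\cD+\pi'.
\label{eq:models}
\end{equation}
Proposition~\ref{prop:inv}, in the next section, shows that these are bijections
of $\Sch.$ By Proposition~\ref{prop:T0} and (C3), $\cA\cM$ and $\cM\cA$ have
parametrices $G_1,G_2\in\Psi^{0,1,0}.$ Then $\cM G_1$ is a right parametrix for
$\cA$ and $G_2\cM$ is a left parametrix, so $\cM G_1\equiv G_2\cM.$ Since
$(\Id-2\cS)^2=\Id,$ equation~\eqref{eq:factor} shows that
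$$\cU=\cM G_1(\Id-2\cS)\in\Psi^{0,1,0}$$
satisfies $\cU\cT\equiv\cT\cU\equiv\Id.$

We turn to the diagonal blocks. From~\eqref{eq:T} and $\cR^2=\cR,$ $\cP^2=\cP$ we
get
\begin{equation}
\cR\cT=\cR\cP=\cT\cP.
\label{eq:inter}
\end{equation}
Hence $\cU\cR\equiv\cP\cU,$ and
$\cR\,\cU\cR\equiv\cR\cP\cU=\cR\cT\cU\equiv\cR.$ Replacing both projectors by
their complements does not change $\cT.$ Therefore
\begin{equation}
\cR\,\cU\cR\equiv\cR,\qquad(\Id-\cR)\,\cU(\Id-\cR)\equiv\Id-\cR.
\label{eq:RUR}
\end{equation}
On $W_2$ the operator $\cR$ is either $\Id$ or $0,$ so~\eqref{eq:RUR} gives
$\cU_{22}\equiv\Id.$

By~\eqref{eq:factor}, $\cT\cS-\cS$ and $\cS\cT-\cS$ belong to $\Psi^{0,-1,0}.$
Composing them with $\cU,$ on the left and right respectively, shows that
$\cU\cS$ and $\cS\cU$ belong to $\Psi^{0,0,0}.$ The projection onto $W_1$ differs
from one of $\cR,$ $\Id-\cR$ by $\pm\Gamma\cS=\pm\cS\Gamma.$ So~\eqref{eq:RUR}
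also gives $\cU_{11}\in\Psi^{0,0,0}.$

Finally, we have shown that $\cU_{jk}$ has Heisenberg order at most $j+k-2.$ Take
the model operators of the $\cU_{jk}$ in these orders; the $(2,2)$ entry is zero.
Applying (C2) to each entry of $\cT\cU\equiv\cU\cT\equiv\Id$ shows that this
matrix is a two-sided inverse for the matrix of model operators of $\cT.$
\end{proof}

\begin{remark}
The matrix of orders in the theorem is unchanged if the blocks are listed in the
reverse order, so it implies both of the forms stated in~\cite{Epstein2}. The off
diagonal orders cannot be lowered. For example,
$\cT_{21}\cU_{12}+\cT_{22}\cU_{22}\equiv\Id$ is impossible if $\cU_{12}$ has
Heisenberg order zero.
\end{remark}

\section{Invertibility of the model operators}\label{s:model}
We work at a fixed point of $Y,$ over $\Sigma.$ The operator $\cD$ is formally
skew adjoint, by~\eqref{eq:d}. Let $\Pi_{q_0}$ be the projection onto tangential
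degree $q_0,$ so that $\pi'=\pi_0'\otimes\Pi_{q_0}.$

\begin{lemma}\label{lem:D}
The orthogonal projection onto the null space of $\cD$ is
$\pi=\pi_0\otimes\Pi_{q_0},$ where $\pi_0$ is the vacuum projection of a harmonic
oscillator. We have $\cD\pi=\pi\cD=0,$ and $\cD+\pi$ is a bijection of $\Sch.$
\end{lemma}
\begin{proof}
Choose the frame to diagonalize the Levi form~\eqref{eq:levi} at the given point,
with eigenvalues $\lambda_1,\dots,\lambda_{n-1}.$ Let $a_j$ be the model operator
of $\bar Z_j.$ By~\eqref{eq:ccr},
$$[a_j,a_k]=0,\qquad[a_j,a_k^*]=\lambda_j\delta_{jk}.$$
We have $\cD=-2^{-1/2}\beta\cD_b,$ where $\cD_b=\sum(a_j\epsilon_j+a_j^*e_j).$
Consequently
\begin{equation}
2\,\cD^*\cD=\cD_b^2=\ho+\sum_{j=1}^{n-1}\lambda_j\left(\epsilon_je_j-\tfrac12\right),
\qquad \ho=\tfrac12\sum_{j=1}^{n-1}(a_j^*a_j+a_ja_j^*).
\label{eq:square}
\end{equation}
The harmonic oscillator $\ho$ has a basis of Hermite eigenfunctions, with
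eigenvalues $\sum|\lambda_j|(k_j+\frac12),$ for integers $k_j\geq0.$ The matrix
term is diagonal on the monomials in the $\bar\omega_j,$ with eigenvalues
$\frac12\sum\pm\lambda_j.$ The sign is $+$ exactly when $\bar\omega_j$ occurs in
the monomial. As the $\lambda_j$ all have the same sign, the least of these
eigenvalues, $-\frac12\sum|\lambda_j|,$ is attained exactly in tangential degree
$q_0.$ This identifies the null space, with $\pi_0$ the vacuum projection of
$\ho.$ Thus $\cD\pi=0,$ and $\pi\cD=0$ by skew adjointness.

The operator $\cD^*\cD+\pi$ is diagonal in the Hermite basis, with eigenvalues
comparable to $1+\sum k_j,$ so it is a bijection of $\Sch.$ It is the product of
$\pi+\cD$ and $\pi-\cD,$ in either order. Hence $\pi+\cD$ is a bijection as well.
\end{proof}

The Weyl symbols of $\pi_0$ and $\pi_0'$ are positive Gaussians, and
$\alpha=\Tr\pi_0\pi_0'$ is a positive multiple of the integral of their product,
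see~\cite{Folland}. Thus $\alpha>0.$ As $\pi_0$ and $\pi_0'$ have rank one,
$\pi\pi'\pi=\alpha\pi$ and $\pi'\pi\pi'=\alpha\pi'.$ In particular,
\begin{equation}
\pi\pi'v=0\ \Longrightarrow\ \pi'v=0,\qquad
\pi'\pi v=0\ \Longrightarrow\ \pi v=0.
\label{eq:angle}
\end{equation}

\begin{proposition}\label{prop:inv}
The two operators in~\eqref{eq:models} are bijections of $\Sch.$
\end{proposition}
\begin{proof}
Each differs from the bijection $\cD+\pi$ by an operator of finite rank, so it is
enough to prove injectivity.

Suppose that $\cD(\Id-\pi')u+\pi'u=0.$ Applying $\pi$ gives $\pi\pi'u=0.$ Hence
$\pi'u=0,$ and then $\cD u=0.$

Suppose instead that $(\Id-\pi')\cD u+\pi'u=0.$ The two terms lie in
complementary subspaces, so $\pi'u=0$ and $\cD u=\pi'\cD u.$ Applying $\pi$ gives
$\pi\pi'\cD u=0,$ and again $\cD u=0.$

In both cases $u=\pi u$ and $\pi'u=0,$ so $u=0$ by~\eqref{eq:angle}.
\end{proof}
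This completes the proof of Theorem~\ref{thm1}.

\begin{remark}
The model operator of $\cT_{22}$ was never needed, but it can be found without
computation. From $\cP^2=\cP$ we get
$\cT_{22}-\cT_{22}^2=-(\cT_0)_{21}(\cT_0)_{12},$ so it is the restriction of
$\cD^*\cD$ to $W_2.$ By~\eqref{eq:square} this depends on the tangential degree.
After matching normalizations, it differs in general by a constant matrix from
the entry recorded in~\cite{Epstein2}. The difference has no effect on the
theorem.
\end{remark}

\section{The Fredholm property}
In this section $\eth$ denotes either chiral part of the Dirac operator. We use
the following standard facts, see~\cite{Seeley} and~\cite[Chapters 9, 12 and
13]{BBW}.
\begin{enumerate}
\item Restriction to $Y$ extends to a map
$\gamma:\{u\in L^2:\eth u\in L^2\}\to H^{-\frac12}(Y),$ continuous in the graph
norm.
\item There is an operator $Q,$ bounded from $H^s(X)$ to $H^{s+1}(X)$ for all
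$s\geq0,$ with $\eth Q=\Id.$
\item The Poisson operator $\cK$ is bounded from $H^s(Y)$ to $H^{s+\frac12}(X)$
for $s\geq-\frac12.$ It satisfies $\eth\cK=0$ and $\gamma\cK=\cP,$ and
$v=\cK\gamma v$ whenever $v\in L^2$ and $\eth v=0.$
\end{enumerate}
Let $(\eth,\cR)$ be the operator $\eth$ acting on the smooth sections with
$\cR\gamma u=0,$ and set
$$\Dom=\{u\in L^2(X):\ \eth u\in L^2(X),\ \cR\gamma u=0\}.$$
This is a Hilbert space in the graph norm.

\begin{theorem}\label{thm2}
The graph closure of $(\eth,\cR)$ has domain $\Dom,$ and is a Fredholm operator.
For each $s\geq0$ there is a constant $C_s$ such that, if $u\in\Dom$ and
$\eth u\in H^s(X),$ then $u\in H^{s+\frac12}(X)$ and
\begin{equation}
\|u\|_{H^{s+\frac12}}\leq C_s\left[\|\eth u\|_{H^s}+\|u\|_{L^2}\right].
\label{eq:est}
\end{equation}
\end{theorem}
\begin{proof}
Let $\cQ_0=Q-\cK\,\cU\cR\gamma Q.$ By Theorem~\ref{thm1} and (C4), $\cQ_0$ is
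bounded from $H^s(X)$ to $H^{s+\frac12}(X),$ and $\eth\cQ_0=\Id.$
By~\eqref{eq:inter},
$$\cR\gamma\cQ_0=\cR(\Id-\cT\cU)\cR\gamma Q,$$
which maps $L^2(X)$ continuously to $\CI(Y).$ Fix a continuous linear extension
operator $\cE:\CI(Y)\to\CI(X),$ and put $\cQ=\cQ_0-\cE\cR\gamma\cQ_0.$ Then $\cQ$
is bounded from $L^2$ to $\Dom$ and from $H^s$ to $H^{s+\frac12},$ and
$\eth\cQ-\Id$ maps $L^2$ continuously to $\CI(X).$

Now let $u\in\Dom,$ $f=\eth u$ and $g=\gamma(u-Qf).$ Then $u=Qf+\cK g$ and
$\cP g=g,$ so $\cT g=\cR g=-\cR\gamma Qf.$ Applying $\cU$ to this equation gives
$$u=\cQ_0f+\cK(\Id-\cU\cT)g.$$
It follows that
\begin{equation}
u=\cQ\eth u+w,
\label{eq:rep}
\end{equation}
where $u\mapsto w$ is continuous from $\Dom$ to $\CI(X).$ This
proves~\eqref{eq:est}. It also shows that $\cQ$ inverts $\eth:\Dom\to L^2$ on
both sides modulo compact operators, so the latter is Fredholm.

Finally, $\cR\gamma w=0$ by~\eqref{eq:rep}. If $f_k$ are smooth sections
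converging to $f$ in $L^2,$ then the sections $\cQ f_k+w$ are smooth, satisfy the
boundary condition, and converge to $u$ in the graph norm. Hence $\Dom$ is the
domain of the closure.
\end{proof}

\section{Adjoints and second order estimates}
We now restore the superscripts indicating chirality.

\begin{theorem}\label{thm3}
The $L^2$-adjoint of $(\eth^{\eo},\cR^{\eo})$ is the graph closure of
$(\eth^{\ooee},\cR^{\ooee}).$
\end{theorem}
\begin{proof}
Testing against sections supported in the interior shows that any $v$ in the
domain of the adjoint has $\eth v\in L^2,$ and that the adjoint maps $v$ to
$\eth v.$ For $v,\eth v\in L^2$ and smooth $u,$ Green's formula
and~\eqref{eq:dirac} give
$$\langle\eth u,v\rangle-\langle u,\eth v\rangle
=-2^{-1/2}\langle\bc\gamma u,\gamma v\rangle_Y.$$
As $\bc$ commutes with $\cS$ and interchanges $\Pi^t$ and $\Pi^n,$
equation~\eqref{eq:R} implies that $\bc(\Id-\cR)=\cR\bc.$ Thus, as $u$ ranges
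over the domain of $(\eth^{\eo},\cR^{\eo}),$ the section $\bc\gamma u$ ranges over
all smooth sections in the range of $\cR^{\ooee}.$ Since $\cR$ is self adjoint,
$v$ belongs to the domain of the adjoint exactly when $\cR^{\ooee}\gamma v=0,$
that is, when $v\in\Dom^{\ooee}.$ Now apply Theorem~\ref{thm2}.
\end{proof}

\begin{corollary}
Let $s\geq0.$ If $u\in\Dom^{\eo},$ $\eth u\in\Dom^{\ooee}$ and $\eth^2u\in H^s,$
then
$$\|u\|_{H^{s+1}}\leq C_s'\left[\|\eth^2u\|_{H^s}+\|u\|_{L^2}\right].$$
\end{corollary}
\begin{proof}
Apply~\eqref{eq:est} to $\eth u$ and then to $u.$ The remaining term is
controlled by $\|\eth u\|_{L^2}^2=\langle\eth^2u,u\rangle,$ which holds by
Theorem~\ref{thm3}.
\end{proof}

\end{document}
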